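\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}

\numberwithin{equation}{section}

\begin{document}

\title[Soliton resolution for integrable reflectionless data]{A short proof of soliton resolution for the Korteweg--de Vries equation with integrable reflectionless data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Korteweg--de Vries equation, long-time asymptotics, infinitely many solitons, spin systems}
\subjclass[2020]{Primary 37K40, 35Q53; Secondary 37K15, 82B20}

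\begin{abstract}
By a theorem of Eckhardt, a solution of the Korteweg--de Vries equation that starts from an integrable reflectionless profile approaches a finite or infinite sum of solitons, uniformly in space.
We give a simpler proof, which reads the multi-soliton formula as the variance of a weighted sum of random signs and estimates these signs independently of their number.
Convergence in $L^1(\R)$ follows as well.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simple derivation of the long-time behavior of the Korteweg--de Vries equation
\begin{align}
  q_t = 6qq_x - q_{xxx}
\end{align}
for integrable reflectionless initial profiles on the line.
The basic examples are the $M$-soliton solutions~\cite{hi71, kamo56}
\begin{align}\label{eqnKM}
  q_M(x,t) = -2\frac{\partial^2}{\partial x^2}\log\det\biggl(\delta_{ij} + \frac{\gamma_i\gamma_j\E^{4(\kappa_i^3+\kappa_j^3)t-(\kappa_i+\kappa_j)x}}{\kappa_i+\kappa_j}\biggr)_{i,j=1}^M,
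\end{align}
where $\kappa_1>\dots>\kappa_M>0$ and $\gamma_1,\ldots,\gamma_M>0$.
It is classical~\cite{ta72, wato72} that $q_M$ splits into $M$ solitary waves with speeds $4\kappa_1^2,\ldots,4\kappa_M^2$ as $t\to\infty$.

Limits of such solutions as $M\to\infty$ were studied by Marchenko~\cite{ma91} and by Gesztesy, Karwowski and Zhao~\cite{gekazh92}.
Hryniv, Melnyk and Mykytyuk~\cite{hrmemy21} showed that integrable reflectionless potentials correspond exactly to summable sequences $\kappa_n$ together with arbitrary positive $\gamma_n$, and they constructed the associated solutions.
Long-time asymptotics with infinitely many solitons were obtained by Novoksh\"enov~\cite{no92} for restricted spectral data.
For the whole class of~\cite{hrmemy21}, Eckhardt~\cite[Theorem~4.1]{ec23} proved that the solution is uniformly close to a sum of solitons at large times.
His proof uses a factorization of the Jost solutions and high-energy asymptotics of Weyl functions to pass to a coupling problem for entire functions~\cite{ecte16}.
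That problem is then analyzed by means of Herglotz--Nevanlinna functions and normal families.

We reprove Eckhardt's theorem, with the same hypotheses and phase shifts, in Section~\ref{secGSS}.
The point is that the splitting of $q_M$ is {\em uniform in $M$}.
This is seen in Section~\ref{secSpin} by writing $-q_M/2$ as the variance of $\kappa_1s_1+\dots+\kappa_Ms_M$ for certain random signs $s_n$.
The combined influence of all other signs on a given one has a bound that does not depend on $M$, and this forces the covariance matrix to become diagonal.
As covariances of signs are at most one in modulus, dominated convergence does the rest.
From inverse scattering theory we take only the description of the solutions by their spectral data, which is recalled in Section~\ref{secRI} and concerns one fixed time.
No result of~\cite{ec23} is used, and the argument involves no entire functions, Weyl functions or compactness.

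The algebraic ingredients are known.
The expansion of the determinant in~\eqref{eqnKM} over subsets goes back to Hirota~\cite{hi71}, and comparing its terms is the standard way to treat a fixed $M$.
Loutsenko and Spiridonov~\cite{losp00} recognized it as the partition function of an Ising model, in which context~\eqref{eqnMean} below is Callen's identity~\cite{ca63}.
The variance formula appears in Chen, Duan and Gao~\cite[Lemma~8.1]{chduga26}, where it gives spatial decay for a fixed number of solitons.
Doyon~\cite{do26} uses related expansions with large $M$ to locate solitons in a soliton gas.
What is added here is the uniform estimate in Theorem~\ref{thmCov} and its use for infinitely many solitons.

\section{Finite spin systems}\label{secSpin}

Fix $N\in\N\cup\{\infty\}$ and positive numbers $\kappa_n$, $\gamma_n$, indexed by the integers $1\leq n\leq N$, such that the $\kappa_n$ are strictly decreasing and summable.
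Put
\begin{align}
  a_{nj} & = \frac{1}{2}\log\biggl|\frac{\kappa_n+\kappa_j}{\kappa_n-\kappa_j}\biggr| > 0 \quad (j\neq n), & A_n & = 2\sum_{j\neq n} a_{nj}.
\end{align}
Each $A_n$ is finite, because $a_{nj}\leq\kappa_j/(\kappa_n-\kappa_{n+1})$ for $j>n$.
We also introduce the phases
\begin{align}\label{eqnTheta}
  \theta_n & = \kappa_n x - 4\kappa_n^3 t - \xi_n, & \xi_n & = \frac{1}{2}\log\frac{\gamma_n^2}{2\kappa_n} - 2\sum_{j<n} a_{nj}.
\end{align}

Given $x,t\in\R$ and a finite $M\leq N$, draw a subset $S$ of $\{1,\ldots,M\}$ with probability proportional to
\begin{align}
  w(S) = \prod_{n\in S}\frac{\gamma_n^2}{2\kappa_n}\E^{8\kappa_n^3t-2\kappa_nx} \prod_{\substack{i,j\in S\\ i<j}}\biggl(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\biggr)^2.
\end{align}
The {\em spins} $s_1,\ldots,s_M$ are defined by $s_n=-1$ if $n\in S$ and $s_n=1$ otherwise.
All expectations $\Ex$ below are thus finite sums, which depend on $x$, $t$ and $M$.

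\begin{lemma}\label{lemSpin}
The $M$-soliton solution~\eqref{eqnKM} satisfies
\begin{align}\label{eqnVar}
  q_M(x,t) = -2\Var\Biggl(\sum_{n=1}^M\kappa_ns_n\Biggr) = -2\sum_{i,j=1}^M\kappa_i\kappa_j\Cov(s_i,s_j).
\end{align}
Moreover, with $\sigma_{nj}=\sgn(j-n)$, one has for $n\leq M$
\begin{align}\label{eqnMean}
  \Ex s_n & = \Ex\tanh(\theta_n+h_n), & h_n & = \sum_{j\leq M,\, j\neq n} a_{nj}(\sigma_{nj}-s_j),
\end{align}
and $|h_n|\leq A_n$.
\end{lemma}

\begin{proof}
The determinant in~\eqref{eqnKM} has the form $\tau=\det(I+C)$, so it is the sum of all principal minors of $C$.
By Cauchy's determinant formula, the minor indexed by $S$ equals $w(S)$.
Now $\partial_xw=Yw$, where
\begin{align}\label{eqnY}
  Y = -2\sum_{n\in S}\kappa_n = \sum_{n=1}^M\kappa_n(s_n-1).
\end{align}
Hence $\partial_x\log\tau=\Ex Y$ and $\partial_x^2\log\tau=\Ex Y^2-(\Ex Y)^2$, which is~\eqref{eqnVar}.

For a set $S$ that does not contain $n$, the definition of $\xi_n$ gives
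\begin{align*}
  \frac{w(S)}{w(S\cup\{n\})} = \exp\Biggl(2\theta_n - 4\sum_{j<n}a_{nj} + 4\sum_{j\in S}a_{nj}\Biggr) = \E^{2(\theta_n+h_n)}.
\end{align*}
These are the odds of $s_n=1$ against $s_n=-1$ when all other spins are given.
The conditional mean of $s_n$ is therefore $\tanh(\theta_n+h_n)$, and averaging yields~\eqref{eqnMean}.
The bound on $h_n$ holds since $|\sigma_{nj}-s_j|\leq2$.
\end{proof}

\begin{example}
If $M=1$, then $h_1=0$ and $\Ex s_1=\tanh\theta_1$.
Thus $\Var s_1=\cosh^{-2}\theta_1$, and~\eqref{eqnVar} is the single soliton $-2\kappa_1^2\cosh^{-2}\theta_1$.
\end{example}

At large times every spin behaves as in this example, however many other spins there are.

\begin{theorem}\label{thmCov}
For fixed indices $i$ and $j$,
\begin{align}\label{eqnCov}
  \Cov(s_i,s_j) = \frac{\delta_{ij}}{\cosh^2\theta_i} + o(1)
\end{align}
as $t\to\infty$, uniformly in $x\in\R$ and in all finite $M$ with $\max(i,j)\leq M\leq N$.
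\end{theorem}

\begin{proof}
Every $o(1)$ in this proof is uniform in $x$ and $M$.
Time enters through the identity
\begin{align}\label{eqnSep}
  \frac{\theta_j}{\kappa_j}-\frac{\theta_n}{\kappa_n} = 4\bigl(\kappa_n^2-\kappa_j^2\bigr)t + \frac{\xi_n}{\kappa_n}-\frac{\xi_j}{\kappa_j},
\end{align}
whose right-hand side does not contain $x$.
We first show that for fixed $n$
\begin{align}\label{eqnTanh}
  \Ex s_n = \tanh\theta_n + o(1).
\end{align}
Where $|\theta_n|>\sqrt{t}$, it follows from~\eqref{eqnMean} and $|h_n|\leq A_n$ that
\begin{align*}
  |\Ex s_n-\tanh\theta_n| \leq 1-\tanh\bigl(\sqrt{t}-A_n\bigr) \to 0.
\end{align*}
It remains to consider the interval of those $x$ for which $|\theta_n|\leq\sqrt{t}$.
For $j\neq n$, let $m_j(t)$ be the minimum of $\sigma_{nj}\theta_j$ on this interval.
Then $m_j(t)\to\infty$ by~\eqref{eqnSep}, as $\kappa_n^2-\kappa_j^2$ has the sign $\sigma_{nj}$.
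On the same interval, \eqref{eqnMean} for the spin $s_j$ gives
\begin{align*}
  \Ex|\sigma_{nj}-s_j| = 1-\sigma_{nj}\Ex s_j \leq 1-\tanh(m_j(t)-A_j).
\end{align*}
Since $\tanh$ has Lipschitz constant one, \eqref{eqnMean} for the spin $s_n$ now shows that
\begin{align*}
  |\Ex s_n-\tanh\theta_n| \leq \Ex|h_n| \leq \sum_{j\leq N,\, j\neq n} a_{nj}\bigl(1-\tanh(m_j(t)-A_j)\bigr).
\end{align*}
The last sum depends on neither $x$ nor $M$.
Its terms tend to zero and are dominated by the summable sequence $2a_{nj}$, which proves~\eqref{eqnTanh}.

Because $s_n^2=1$, we obtain $\Var s_n=1-(\Ex s_n)^2=\cosh^{-2}\theta_n+o(1)$.
This is~\eqref{eqnCov} for $i=j$.
For $i\neq j$, the Cauchy--Schwarz inequality gives
\begin{align*}
  \Cov(s_i,s_j)^2 \leq \Var s_i\,\Var s_j = \frac{1}{\cosh^2\theta_i\,\cosh^2\theta_j} + o(1) = o(1),
\end{align*}
since $\max(|\theta_i|,|\theta_j|)\to\infty$ uniformly in $x$ by~\eqref{eqnSep}.
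\end{proof}

\section{Reflectionless potentials}\label{secRI}

Let $q\in L^1(\R)$ be real-valued, and let $-\kappa_1^2<-\kappa_2^2<\cdots$ be the $N\in\N\cup\{0,\infty\}$ negative eigenvalues of $-d^2/dx^2+q$ in $L^2(\R)$.
Denote by $f_{\pm,n}$ the eigenfunction for $-\kappa_n^2$ with $f_{\pm,n}(x)\sim\E^{\mp\kappa_nx}$ as $x\to\pm\infty$.
Two kinds of norming constants are defined by
\begin{align}
  \gamma_n & = \|f_{+,n}\|_{L^2}^{-1}, & f_{-,n} & = c_nf_{+,n}.
\end{align}
The potential is called {\em reflectionless} if its transmission coefficient $T$ has modulus one on $\R\backslash\{0\}$.
In this case one has the standard relations~\cite[Sections~2.2 and~2.3]{hrmemy21}
\begin{align*}
  T(k) & = \prod_{j=1}^N\frac{k+\I\kappa_j}{k-\I\kappa_j}, & |\res_{\I\kappa_n}T| & = \frac{1}{\|f_{-,n}\|_{L^2}\|f_{+,n}\|_{L^2}} = \frac{\gamma_n^2}{|c_n|}.
\end{align*}
We need them only to convert one kind of norming constant into the other:
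\begin{align}\label{eqnGammaC}
  \frac{1}{2}\log\frac{\gamma_n^2}{2\kappa_n} = \frac{1}{2}\log|c_n| + \sum_{j\neq n}a_{nj}.
\end{align}

The solutions that we study are defined by means of the following parametrization.
It is taken from~\cite{hrmemy21}; see Theorem~3.1 there for the formula, Section~3.1 for finite $N$ and Section~5 for uniqueness.

\begin{theorem}[Hryniv, Melnyk and Mykytyuk]\label{thmHMM}
The map $q\mapsto(\kappa_n,\gamma_n)_{n=1}^N$ is a bijection from the integrable reflectionless potentials onto the pairs of positive sequences for which $\kappa=(\kappa_n)_{n=1}^N$ is strictly decreasing and summable.
The potential is continuous and is recovered as
\begin{align}\label{eqnQ}
  q & = 2Q', & Q(x) & = \bigl\|(D(x)+\Gamma)^{-1/2}\kappa\bigr\|^2.
\end{align}
Here $D(x)$ is the self-adjoint diagonal operator in $\ell^2$ with entries $\kappa_n^2\gamma_n^{-2}\E^{2\kappa_nx}$, and $\Gamma$ is the bounded positive operator with entries $\kappa_i\kappa_j/(\kappa_i+\kappa_j)$.
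For finite $N$, this potential is the function $q_N(\,\cdot\,,0)$ in~\eqref{eqnKM}, with $q_0=0$.
\end{theorem}

Approximation by finitely many solitons underlies the construction in~\cite{hrmemy21}.
A weak form of it is enough for us and can be read off from~\eqref{eqnQ}.

\begin{lemma}\label{lemApprox}
If $N=\infty$, then $\int_Jq_M(x,0)\,dx\to\int_Jq(x)\,dx$ as $M\to\infty$ for every bounded interval $J$.
\end{lemma}

\begin{proof}
Let $Q_M$ be the function in~\eqref{eqnQ} for the data $(\kappa_n,\gamma_n)_{n=1}^M$.
It suffices to show that $Q_M(x)\to Q(x)$ for each $x$.
With $H=D(x)+\Gamma$, every finitely supported real sequence $u$ satisfies
\begin{align*}
  2\langle\kappa,u\rangle-\langle Hu,u\rangle = Q(x)-\bigl\|H^{1/2}u-H^{-1/2}\kappa\bigr\|^2.
\end{align*}
These sequences form a core for $D(x)$, hence for $H$ and $H^{1/2}$, and $H^{1/2}$ has dense range since $H$ is injective.
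The supremum of the left-hand side is therefore $Q(x)$.
By the same identity in dimension $M$, its supremum over all $u$ supported in $\{1,\ldots,M\}$ is $Q_M(x)$.
Thus $Q_M(x)$ increases to $Q(x)$.
\end{proof}

\section{Generalized soliton solutions}\label{secGSS}

Consider an integrable reflectionless potential with data $\kappa_n$, $\gamma_n$ and $c_n$.
The {\em generalized soliton solution} with this initial profile is the function $q$ for which $q(\,\cdot\,,t)$ corresponds under Theorem~\ref{thmHMM} to the data
\begin{align}\label{eqnFlow}
  \bigl(\kappa_n,\,\E^{4\kappa_n^3t}\gamma_n\bigr)_{n=1}^N.
\end{align}
It solves the Korteweg--de Vries equation in the classical sense~\cite[Section~6]{hrmemy21}.
The symbols $\gamma_n$ and $c_n$ will always refer to time zero.
We can now prove the main result of~\cite{ec23}.

\begin{theorem}\label{thmLT}
Every generalized soliton solution $q$ satisfies
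\begin{align}\label{eqnLT}
  q(x,t) = \sum_{n=1}^N\frac{-2\kappa_n^2}{\cosh^2(\kappa_nx-4\kappa_n^3t-\xi_n)} + o(1)
\end{align}
as $t\to\infty$, uniformly in $x\in\R$, with
\begin{align}\label{eqnXi}
  \xi_n = \frac{1}{2}\log|c_n| - \frac{1}{2}\sum_{j=1}^{n-1}\log\frac{\kappa_j+\kappa_n}{\kappa_j-\kappa_n} + \frac{1}{2}\sum_{j=n+1}^N\log\frac{\kappa_n+\kappa_j}{\kappa_n-\kappa_j}.
\end{align}
\end{theorem}

\begin{proof}
The case $N=0$ is trivial.
Otherwise, \eqref{eqnGammaC} shows that the numbers $\xi_n$ in~\eqref{eqnXi} are those in~\eqref{eqnTheta}.
Let $r_{ij}(t)$ be the supremum, over $x$ and $M$, of the modulus of the error term in~\eqref{eqnCov}.
Then $r_{ij}(t)\leq1$ because spins have modulus one, and $r_{ij}(t)\to0$ by Theorem~\ref{thmCov}.
For all $x$ and all finite $M\leq N$, formula~\eqref{eqnVar} gives
\begin{align}\label{eqnUnif}
  \Biggl|q_M(x,t)+\sum_{n=1}^M\frac{2\kappa_n^2}{\cosh^2\theta_n}\Biggr| \leq \varepsilon(t) := 2\sum_{i,j=1}^N\kappa_i\kappa_jr_{ij}(t).
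\end{align}
As $\sum_{i,j}\kappa_i\kappa_j$ is finite, $\varepsilon(t)\to0$ by dominated convergence.

If $N$ is finite, take $M=N$.
If $N=\infty$, fix $t$ and denote the uniformly convergent series in~\eqref{eqnLT} by $p$.
Average~\eqref{eqnUnif} over a bounded interval and let $M\to\infty$, using Lemma~\ref{lemApprox} for the data~\eqref{eqnFlow}.
It follows that the mean of $q-p$ over any such interval is at most $\varepsilon(t)$ in modulus.
Since $q-p$ is continuous in $x$, we conclude that $|q-p|\leq\varepsilon(t)$ on $\R$.
\end{proof}

Scheff\'e's argument extends the result to the norm in which the initial profile is given.

\begin{corollary}
The error term in~\eqref{eqnLT} also tends to zero in $L^1(\R)$.
\end{corollary}

\begin{proof}
Fix $t$, and let $p$ again be the sum in~\eqref{eqnLT}.
By Lemma~\ref{lemSpin} and its proof, $q_M=-2\partial_x\Ex Y\leq0$, and $\Ex Y$ stays between $-2\sum_n\kappa_n$ and zero by~\eqref{eqnY}.
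Hence $\|q_M\|_{L^1}\leq4\sum_n\kappa_n=\|p\|_{L^1}$.
By Lemma~\ref{lemApprox}, also $q\leq0$ and $\|q\|_{L^1}\leq\|p\|_{L^1}$, so that $q-p$ has a non-negative integral.
Its positive part is at most $\min(\varepsilon(t),|p|)$, and therefore
\begin{align*}
  \|q-p\|_{L^1} \leq 2\int_\R(q-p)_+\,dx \leq 2\sum_{n=1}^N\int_\R\min\biggl(\varepsilon(t),\frac{2\kappa_n^2}{\cosh^2(\kappa_ny)}\biggr)dy.
\end{align*}
The right-hand side tends to zero as $t\to\infty$ by dominated convergence.
\end{proof}

\begin{thebibliography}{XX}

\bibitem{ca63}
H.\ B.\ Callen, {\em A note on Green functions and the Ising model}, Phys.\ Lett.\ {\bf 4} (1963), 161.

\bibitem{chduga26}
Y.\ Chen, J.\ Duan and H.\ Gao, {\em Orbital stability of KdV multisolitons under Marcus transport noise}, preprint, arXiv:2612.45797.

\bibitem{do26}
B.\ Doyon, {\em Where solitons are in a KdV soliton gas}, preprint, arXiv:2605.18093.

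\bibitem{ec23}
J.\ Eckhardt, {\em Long-time asymptotics for the Korteweg--de Vries equation with integrable reflectionless initial data}, arXiv:2311.01878.

\bibitem{ecte16}
J.\ Eckhardt and G.\ Teschl, {\em A coupling problem for entire functions and its application to the long-time asymptotics of integrable wave equations}, Nonlinearity {\bf 29} (2016), no.~3, 1036--1046.

\bibitem{gekazh92}
F.\ Gesztesy, W.\ Karwowski and Z.\ Zhao, {\em Limits of soliton solutions}, Duke Math.\ J.\ {\bf 68} (1992), no.~1, 101--150.

\bibitem{hi71}
R.\ Hirota, {\em Exact solution of the Korteweg--de Vries equation for multiple collisions of solitons}, Phys.\ Rev.\ Lett.\ {\bf 27} (1971), 1192--1194.

\bibitem{hrmemy21}
R.\ Hryniv, B.\ Melnyk and Y.\ Mykytyuk, {\em Inverse scattering for reflectionless Schr\"odinger operators with integrable potentials and generalized soliton solutions for the KdV equation}, Ann.\ Henri Poincar\'e {\bf 22} (2021), no.~2, 487--527; arXiv:2006.12782.

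\bibitem{kamo56}
I.\ Kay and H.\ E.\ Moses, {\em Reflectionless transmission through dielectrics and scattering potentials}, J.\ Appl.\ Phys.\ {\bf 27} (1956), 1503--1508.

\bibitem{losp00}
I.\ M.\ Loutsenko and V.\ P.\ Spiridonov, {\em Soliton solutions of integrable hierarchies and Coulomb plasmas}, J.\ Stat.\ Phys.\ {\bf 99} (2000), 751--767; arXiv:cond-mat/9909308.

\bibitem{ma91}
V.\ A.\ Marchenko, {\em The Cauchy problem for the KdV equation with nondecreasing initial data}, in {\em What is integrability?}, 273--318, Springer, Berlin, 1991.

\bibitem{no92}
V.\ Yu.\ Novoksh\"enov, {\em Reflectionless potentials and soliton series of the KdV equation}, Theoret.\ and Math.\ Phys.\ {\bf 93} (1992), no.~2, 1279--1291.

\bibitem{ta72}
S.\ Tanaka, {\em On the $N$-tuple wave solutions of the Korteweg--de Vries equation}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ {\bf 8} (1972/73), 419--427.

\bibitem{wato72}
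M.\ Wadati and M.\ Toda, {\em The exact $N$-soliton solution of the Korteweg--de Vries equation}, J.\ Phys.\ Soc.\ Japan {\bf 32} (1972), 1403--1411.

\end{thebibliography}

\end{document}
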